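\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\Q{{\mathbb Q}}
\newcommand\h{{\mathfrak h}}
\newcommand\eps{\varepsilon}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}

\begin{document}
\title{Symplectic Hodge theory for the rational cohomology of \boldmath $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We show that the rational cochains of the groups $\Aut(F_n)$, taken
  for all $n$ together, behave like the differential forms on a
  symplectic manifold. They carry an action of $\mathfrak{sl}_2$ and a
  second differential, which this action exchanges with the first.

  Galatius's vanishing theorem becomes the Poincar\'e lemma for the
  second differential, and all unstable cohomology is computed by
  primitive forms modulo exact ones. Stabilization kills every
  unstable class if and only if the $\partial d$-lemma holds.
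\end{abstract}
\maketitle

\section{Introduction}
All coefficients are rational. The groups $H^j(\Aut(F_n))$ contain
$H^j(\Out(F_n))$ as a direct summand~\cite{chkv}. They vanish for
$j>2n-2$ by~\cite{cuv}, and Galatius~\cite{gal} proved that, for each
$j>0$, they vanish for all large $n$. Between these bounds the
dimensions are known in small ranks, from computer calculations that
include those of Bartholdi~\cite{bar} and of Grego, V\'itek and
Willwacher~\cite{gvw}:
\[\begin{array}{l|ccccccccccccc}
n \backslash j & 0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
2 & 1&0&0\\
3 & 1&0&0&0&0\\
4 & 1&0&0&0&1&0&0\\
5 & 1&0&0&0&0&0&0&1&0\\
6 & 1&0&0&0&0&0&0&0&1&0&1\\
7 & 1&0&0&0&0&0&0&0&1&0&0&1&2
\end{array}\]

Little is known about how the rows are related. Conant and
Vogtmann~\cite{cv} showed that the Morita classes die after one
stabilization $\Aut(F_n)\to\Aut(F_{n+1})$, and~\cite{chkv} extends this
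to other assembled classes. It is open whether every class of positive
degree does.

We shall see that, on the level of cochains, the rows are tied together
by a rigid symmetry. We construct finite-dimensional spaces $C_n^k$ and
five operators on $C=\bigoplus_{n,k\ge0}C_n^k$. Call $n$ the
\emph{rank} and $j=2n-k$ the \emph{degree}. The operators shift the
gradings as follows:
\[\begin{array}{c|ccccc}
 & \partial & d & \rho & \lambda & \eps\\ \hline
n & 0 & +1 & +1 & -1 & -1\\
k & -1 & +1 & +2 & -2 & -2\\
j & +1 & +1 & 0 & 0 & 0
\end{array}\]
Let $\kappa$ be multiplication by $k$ on $C_n^k$. Write
$P=\bigoplus P_n$ for the kernel of $\eps$, graded by rank, and call
its elements \emph{primitive}.

\begin{thm}
  \begin{enumerate}
  \item The cohomology of $(C_n,\partial)$ in degree $j$ is
    $H^j(\Aut(F_n))$. The operator $\eps$ commutes with $\partial$ and
    induces, up to a non-zero scalar, the restriction map
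    $H^j(\Aut(F_{n+1}))\to H^j(\Aut(F_n))$.
  \item The operators $\rho,\kappa,\lambda$ span a copy of
    $\mathfrak{sl}_2$, with $[\rho,\lambda]=\kappa$. The operators
    $\partial,d$ are anticommuting differentials, and
    \[[\partial,\rho]=d,\qquad[d,\rho]=0,\qquad
      [d,\lambda]=\partial,\qquad[\partial,\lambda]=0.\]
    Moreover $[\eps,\rho]=1$, $[\eps,d]=0$ and
    $[\lambda,\eps]=\eps^2$, so $P$ is preserved by $\partial$, $d$
    and $\lambda$.
  \item The complex $(P,d)$ is exact in all positive degrees.
  \item For all $n\ge1$ and $j>0$,
    \[H^j(\Aut(F_n))\cong H^j(P_n/dP_{n-1},\partial),\]
    and $\eps$ acts on the right-hand side as $-d^{-1}\partial$. In
    particular, the stabilization maps
    $H_j(\Aut(F_n))\to H_j(\Aut(F_{n+1}))$ vanish for all $n$ if and
    only if
    \[\partial P\cap dP=\partial dP\qquad\text{in degree }j+1.\]
  \end{enumerate}
\end{thm}

This falls short of settling the stabilization question: we do not
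prove the last equality. The theorem also determines no new Betti
number. It is a structural statement, valid in all ranks and degrees.

On a symplectic manifold, the four displayed relations in~(2) hold for
the exterior derivative $d$, the product $\rho$ with the symplectic
form, the contraction $\lambda$ with its inverse, and the differential
$\partial$ of Koszul and Brylinski~\cite{kos,bry}. We borrow from that
theory the passage to primitive forms~\cite{ty}, the conjugation by
$e^\lambda$ (see~\cite{fm}) and the $\partial d$-lemma~\cite{mer}. The
operator $-d^{-1}\partial$ is Connes's periodicity
operator~\cite{lod}. The closest precedent among graph complexes is the
work of Khoroshkin, Willwacher and \v Zivkovi\'c~\cite{kwz} on extra
differentials in the commutative graph complex.

\section{Methods}
We start from the symplectic derivation Lie algebra of
Kontsevich~\cite{kon}. Let $V$ have basis $a_1,b_1,a_2,b_2,\dots$, with
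the symplectic form for which $\langle a_i,b_i\rangle=1$. We call each
pair $(a_i,b_i)$ a \emph{handle}. Let $L$ be the free Lie algebra on
$V$, graded by length. For $y,y'\in L$, let $\langle y,y'\rangle$
denote the pairing of their components of length one.

We only consider derivations $v$ of $L$ that kill all but finitely many
basis vectors. For these, the sum
\[v\omega=\sum_i\bigl([va_i,b_i]+[a_i,vb_i]\bigr)\]
is finite. The map $v\mapsto v\omega$ is onto $[L,L]$. Its kernel is a
Lie algebra $\h=\mathfrak{sp}\ltimes\h^+$, where $\h^+$ consists of the
elements that increase length. For $u\in[L,L]$, let $v_u$ be any
derivation with $v_u\omega=u$. Define
\[C=(\Lambda L)_\h,\]
the space of coinvariants, and let $C_n^k$ be the part of
$(\Lambda^kL)_\h$ of total length $2n$.

By invariant theory, $(V^{\otimes m})_{\mathfrak{sp}}$ has a basis
indexed by the pairings of the $m$ slots. A pairing is represented by
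putting a different handle in each pair. Thus $C_n^k$ is spanned by
finitely many wedge products of $k$ Lie monomials, in which the letters
of $n$ handles occur once each.

For $x=y_1\wedge\dots\wedge y_k$, let $x_{pq}$ be the product with
$y_p$ and $y_q$ omitted, multiplied by $(-1)^{p+q+1}$. Set
\begin{align*}
  \partial x&=\sum_{p<q}[y_p,y_q]\wedge x_{pq},&
  \eps x&=\sum_{p<q}\langle y_p,y_q\rangle\,x_{pq},\\
  \lambda x&=\frac12\sum_{p<q}v_{[y_p,y_q]}\cdot x_{pq},&
  \rho x&=a\wedge b\wedge x,
\end{align*}
where $(a,b)$ is a handle that does not occur in $x$. Finally, put
$d=[\partial,\rho]$.

These operators are well defined on $C$. For $\partial$ and $\eps$,
this holds because the bracket and the form are $\h$-invariant. For
$\rho$, any relation in $C$ involves only finitely many handles, and
all choices of a further handle are equivalent under the symplectic
group. For $\lambda$, the element $v_u$ is unique modulo $\h$, and for
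$D\in\h$ we may take $v_{Du}=[D,v_u]$. Hence
\[v_{Du}\cdot z+v_u\cdot Dz=D(v_u\cdot z),\]
which is zero in $C$.

To compare $C$ with group cohomology we use graphs. The Lie algebra
$\h^+$ is spanned by unrooted trivalent trees with at least three
leaves, labelled by $V$, modulo antisymmetry and the Jacobi relation.
In the same way $L$ is spanned by rooted trees. Let $M$ be
$L^{\otimes k}$, $\Lambda^kL$ or $V=L/[L,L]$. The Chevalley--Eilenberg
complex $(\Lambda\h^+\otimes M)_{\mathfrak{sp}}$ is then spanned by
graphs. Their vertices are unrooted trees, coming from $\h^+$, and
rooted trees, coming from $M$. Their edges pair off all the leaves. The
differential is the signed sum over all edges that join an unrooted
tree to a different tree, each term welding the two trees along that
edge. It preserves the \emph{weight}, defined as the number of leaves
minus twice the number of unrooted trees.

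Let $G(M)$ be the direct summand spanned by graphs in which no
component consists only of unrooted trees. We grade it by the number of
unrooted trees, so that $H_0(G(M))=M_\h$. The complex $G(V)$ is the
complex of connected Lie graphs with one hair. We shall use the
following case of a theorem of Conant, Kassabov and
Vogtmann~\cite[Theorem~11.1]{ckv}: in weight $2n$,
\begin{equation}\label{eq:ckv}
  H_p(G(V))\cong H^{2n-1-p}(\Aut(F_n)).
\end{equation}
Under this isomorphism, a cochain on $G(V)$ is a chain of forested
graphs with one hair, the forest being formed by the interior edges of
the trees.

\section{Implementation}
We first identify the cohomology of $C$, then compute the commutators,
and finally pass to primitive elements.

\begin{lem}\label{lem:acyclic}
  We have $H_p(G(L^{\otimes k}))=0$ for all $p>0$ and $k\ge0$.
\end{lem}
\begin{proof}
  We argue by induction on the weight, for all $k$ at once. If $k=0$
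  the complex is $\Q$, so suppose $k\ge1$. Sort the graphs according to
  their first rooted tree, which is either
  \begin{itemize}
  \item[(a)] a single leaf joined to another rooted tree,
  \item[(b)] a single leaf joined to an unrooted tree, or
  \item[(c)] a tree with at least two leaves.
  \end{itemize}
  The graphs of type~(a) span a subcomplex $A$. In the quotient by $A$,
  those of type~(c) span a subcomplex. The component of the
  differential from type~(b) to type~(c) welds along the edge at the
  single leaf. It is an isomorphism, since an unrooted tree with one
  distinguished leaf is the same thing as a rooted tree with at least
  two leaves. So the quotient is the cone of an isomorphism, and it
  remains to treat $A$.

  In a graph of type~(a), delete the first rooted tree. This leaves one
  of the other $k-1$ rooted trees with a distinguished leaf, on which
  the differential does not act. The Lie elements that are linear in an
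  extra letter $b$ form the free module $UL\cdot b$ over the enveloping
  algebra of $L$. By the Poincar\'e--Birkhoff--Witt theorem,
  $UL\cong\bigoplus_m S^mL$ as $\h$-modules. Therefore $A$ is a sum of
  direct summands of complexes $G(L^{\otimes(k-2+m)})$, taken in a
  weight smaller by $2$. The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of (1)]
  Since $L$ is free, the complex of $\h$-modules
  \[\cdots\longrightarrow\Lambda^3L\overset\partial\longrightarrow
    \Lambda^2L\overset\partial\longrightarrow L\longrightarrow V
    \longrightarrow0\]
  is exact. It stays exact after applying $G$, because tensor products,
  $\mathfrak{sp}$-coinvariants and direct summands preserve exactness.
  Consider the double complex $G(\Lambda^kL)$, for $k\ge1$. In one
  direction it resolves $G(V)$. In the other it resolves
  $(\Lambda^kL)_\h$, by Lemma~\ref{lem:acyclic}. So, for $n\ge1$, the
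  homology of $C_n$ at $C_n^k$ is $H_{k-1}(G(V))$ in weight $2n$.
  By~\eqref{eq:ckv}, this is $H^{2n-k}(\Aut(F_n))$. For $n=0$ we have
  $C_0=\Q$.

  The form $\langle\ ,\ \rangle$ is a $2$-cocycle on $L$, so $\eps$
  commutes with $\partial$. On the dual of the double complex, $\eps$
  is multiplication by this cocycle. Define $\psi\colon L\to\Q$ by
  $\psi([u,u'])=\langle u,u'\rangle$ in length two and by zero in other
  lengths. Its total coboundary shows that $\langle\ ,\ \rangle$ is
  cohomologous to $\pm\phi_0$, where $\phi_0(D,u)=\psi(Du)$. This
  $\phi_0$ is a cocycle on $G(V)$. It is supported on the graph made of
  a hair and a loop meeting at one trivalent vertex.

  Now let $\phi$ be any cocycle on $G(V)$. The product
  $\phi\wedge\phi_0$ has two arguments in $L$, and it factors through
  $\Lambda^2V$. Identify $\Lambda^2V$ with the part of $L$ of length
  two. The product then gives a cochain $\psi'$ with one argument in
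  $L$, supported in length two. As $\phi$ and $\phi_0$ are closed, the
  total coboundary of $\psi'$ is $\pm\phi\wedge\phi_0\pm\phi_1$, where
  $\phi_1$ comes from trees with three leaves acting on that argument.
  Thus $\phi_1$ is obtained from $\phi$ by replacing the hair with a
  trivalent vertex that carries a new hair and a stalk ending in a
  loop. None of the new edges is in the forest. This is the
  stabilization map on forested graphs.
\end{proof}

\begin{lem}\label{lem:zero}
  If $(a,b)$ and $(a',b')$ are distinct handles that do not occur in
  $x\in\Lambda L$, then $[a,b]\wedge x$ and
  $[a,a']\wedge b\wedge b'\wedge x$ are zero in $C$.
\end{lem}
\begin{proof}
  The derivation $b'\mapsto[a,b]$, $a\mapsto[a,a']$, $b\mapsto[b,a']$
  lies in $\h$ by the Jacobi identity. It sends $b'\wedge x$ to
  $[a,b]\wedge x$.

  For the second element, choose a third new handle $(a'',b'')$. The
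  derivation $b\mapsto[a',a'']$, $b'\mapsto[a'',a]$, $b''\mapsto[a,a']$
  also lies in $\h$. It sends $b\wedge b'\wedge b''\wedge x$ to
  \[\bigl([a,a']\wedge b\wedge b'+[a',a'']\wedge b'\wedge b''
    +[a'',a]\wedge b''\wedge b\bigr)\wedge x.\]
  The three terms are equal in $C$, since they differ by a permutation
  of the handles.
\end{proof}

\begin{proof}[Proof of (2)]
  The relations $[\kappa,\rho]=2\rho$ and $[\kappa,\lambda]=-2\lambda$
  follow from the gradings. To find $[\rho,\lambda]$, expand
  $2\lambda(a\wedge b\wedge x)$ for $x=y_1\wedge\dots\wedge y_k$. There
  are four kinds of pairs.
  \begin{itemize}
  \item For the pair $(a,b)$, take the derivation $a\mapsto a$. It
    kills $x$.
  \item For $(a,y_q)$, take $b\mapsto y_q$. The contribution is $-x$.
  \item For $(b,y_q)$, take $a\mapsto-y_q$. The contribution is again
    $-x$.
  \item For $(y_p,y_q)$, take a derivation involving only the handles
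    of $x$. These pairs together contribute $2\rho\lambda x$.
  \end{itemize}
  Hence $\lambda\rho x=\rho\lambda x-kx$, that is,
  $[\rho,\lambda]=\kappa$.

  Next expand $\lambda\partial x$. The terms in which $\lambda$ uses
  the newly formed bracket involve $v_u$ with $u=[[y_p,y_q],y_r]$, and
  they cancel by the Jacobi identity. The other terms add up to
  $\partial\lambda x$, because derivations of $L$ commute with
  $\partial$. So $[\partial,\lambda]=0$, and consequently
  \[[d,\lambda]=[[\partial,\rho],\lambda]=[\partial,[\rho,\lambda]]
    =[\partial,\kappa]=\partial.\]

  In $[d,\rho]x=\partial\rho^2x-2\rho\partial\rho x+\rho^2\partial x$,
  all terms cancel except those that bracket a letter of one new handle
  with a letter of the other. Up to sign and a symplectic change of
  letters, each of these is $[a,a']\wedge b\wedge b'\wedge x$. So
  $[d,\rho]=0$ by Lemma~\ref{lem:zero}. Taking the commutator of
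  $\partial^2=0$ with $\rho$ once gives $\partial d+d\partial=0$, and
  taking it twice gives $d^2=0$.

  A new handle is orthogonal to all letters of $x$. Hence
  $[\eps,\rho]=1$, and then $[\eps,d]=[\partial,[\eps,\rho]]=0$.

  It remains to find $[\lambda,\eps]$. The length-preserving part of
  $v=v_{[y_1,y_2]}$ may be taken to be $u\mapsto\langle y_1,u\rangle
  \bar y_2$, where $\bar y_2$ is the component of $y_2$ of length one.
  Write $w_{pq}=\langle y_p,y_q\rangle$ and
  $\mathrm{Pf}=w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}$. Then
  \[\langle vy_3,y_4\rangle+\langle y_3,vy_4\rangle
    =w_{13}w_{24}-w_{14}w_{23}=w_{12}w_{34}-\mathrm{Pf}.\]
  Sum this with signs over the six ways to split four slots into a
  first and a second pair. We find that $\eps\lambda-\lambda\eps$ is
  contraction with the $4$-form
  $\frac12(2\,\mathrm{Pf}-6\,\mathrm{Pf})=-2\,\mathrm{Pf}$. Since
  $\eps^2$ is contraction with $2\,\mathrm{Pf}$, we get
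  $[\lambda,\eps]=\eps^2$.
\end{proof}

Write $\rho^{(m)}=\rho^m/m!$. Since $[\eps,\rho]=1$ and $\eps$ lowers
the rank,
\begin{equation}\label{eq:dec}
  C_n=\bigoplus_{m=0}^n\rho^{(m)}P_{n-m}.
\end{equation}
For $p\in P$, the relations in~(2) give
\begin{equation}\label{eq:diff}
  \partial(\rho^{(m)}p)=\rho^{(m)}\partial p+\rho^{(m-1)}dp,
  \qquad\eps(\rho^{(m)}p)=\rho^{(m-1)}p,
\end{equation}
with the convention $\rho^{(-1)}=0$.

\begin{lem}\label{lem:bound}
  If $P_n$ is non-zero in degree $j$, then $n\le2j$.
\end{lem}
\begin{proof}
  View a monomial spanning $C$ as a graph, with one vertex for each
  factor and one edge for each handle. A component with one edge is
  either $a\wedge b$ or $[a,b]$, and in the second case the monomial is
  zero by Lemma~\ref{lem:zero}. So every non-zero monomial is
  $\pm\rho^mp$, where all components of $p$ have at least two edges.
  Such a $p$ is primitive, and by~\eqref{eq:dec} these monomials span
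  $P$.

  A component with $n'\ge2$ edges has at most $n'+1$ vertices. It
  therefore contributes at least $n'-1\ge n'/2$ to the degree.
\end{proof}

\begin{proof}[Proof of (3)]
  Fix $j>0$ and take $N\ge2j+2$. By~\eqref{eq:dec} and
  Lemma~\ref{lem:bound}, the map sending $p\in P_n$ to $\rho^{(N-n)}p$
  identifies $P$ with $C_N$ in degrees at most $j+1$.
  By~\eqref{eq:diff}, it carries $\partial+d$ to $\partial$.

  The operator $\lambda$ preserves $P$ and the degree, and lowers the
  rank. So $e^\lambda$ is a degree-preserving automorphism of $P$.
  From $[d,\lambda]=\partial$ and $[\partial,\lambda]=0$ we obtain
  \[e^{-\lambda}\,d\,e^{\lambda}=d+\partial.\]
  Hence
  \[H^j(P,d)\cong H^j(P,d+\partial)\cong H^j(\Aut(F_N))
    \qquad\text{for all }N\ge2j+2.\]
  By Galatius's theorem~\cite{gal}, the last group is zero for large
  $N$.
\end{proof}

\begin{proof}[Proof of (4)]
  Let $\pi\colon C_n\to P_n/dP_{n-1}$ be the projection that kills
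  $\rho^{(m)}P_{n-m}$ for all $m\ge1$. It is a chain map
  by~\eqref{eq:diff}. Its kernel is the total complex of the double
  complex
  \[P_0\overset d\longrightarrow P_1\overset d\longrightarrow\cdots
    \overset d\longrightarrow P_{n-1}\overset d\longrightarrow dP_{n-1},\]
  whose other differential is $\partial$. By~(3), the only
  $d$-cohomology of this double complex is $P_0=\Q$, in degree zero.
  So $\pi$ is an isomorphism on cohomology in positive degrees.

  By~\eqref{eq:diff}, an element $x=\sum\rho^{(m)}p_m$ is a cocycle
  precisely when $\partial p_m=-dp_{m+1}$ for all $m$. We have
  $\pi x=[p_0]$ and $\pi\eps x=[p_1]$. Thus $\eps$ sends the class of
  $p$ to the class of any $q$ with $\partial p=-dq$.

  The class of $q$ is zero if and only if $q\in\partial P+dP$. By~(3),
  this is equivalent to $dq\in d\partial P$, that is, to
  $\partial p\in\partial dP$. Every $p\in P_n$ of degree $j$ with
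  $\partial p\in dP$ represents a cohomology class. So $\eps$ vanishes
  on cohomology of degree $j$ in all ranks if and only if
  $\partial P\cap dP=\partial dP$ in degree $j+1$. By~(1) and duality,
  this is the stated criterion.
\end{proof}

\section*{Conclusion}
The unstable cohomology of $\Aut(F_n)$ comes from a degeneration. The
differentials
\[d+t\partial=e^{-t\lambda}\,d\,e^{t\lambda}\]
on $P$ are exact in positive degrees for every $t\in\Q$. Unstable
classes appear only in the limit $t\to\infty$, where the differential
becomes $\partial$. In particular, the whole differential is determined
by an exact one together with a locally nilpotent operator.

Two questions remain. The first is whether the $\partial d$-lemma holds
on $P$. By the theorem, it would show that every unstable class dies
after one stabilization. The second concerns $\lambda$, which induces
natural maps $H^j(\Aut(F_{n+1}))\to H^j(\Aut(F_n))$. For $j=0$ these
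are equal to $-n\eps$. We do not know whether they are ever non-zero
for $j>0$.

\end{document}
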